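\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}

\newcommand\ex{\ensuremath{\mathrm{ex}}}
\newcommand\biex{\ensuremath{\mathrm{biex}}}
\newcommand\cD{{\mathcal D}}
\newcommand\cN{{\mathcal N}}
\newcommand\one{\mathbf{1}}
\newcommand\be{\mathbf{e}}

\title{Sharp conditions for extremal graphs\\ in generalized Tur\'an problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $F$ have chromatic number $r+1\ge 3$, and let $s$ be the least order of a color class in an $(r+1)$-coloring of $F$. Gerbner stated that for large $a$ and $n$, the join of $K_{s-1}$ and a Tur\'an graph has the most copies of the complete $r$-partite graph $K_{a,\dots,a}$ among $n$-vertex $F$-free graphs. We show that in general the clique has to be replaced by another graph. We prove the corrected statement for every complete $r$-partite graph whose parts satisfy an explicit lower bound, and this bound is best possible. For every $F$ and every $a\ge 3$, with at most one exceptional value of $a$, we characterize when the original construction is extremal. If $F$ is complete multipartite, we decide this for every $a$.
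\end{abstract}

\section{Introduction}

The Tur\'an number $\ex(n,F)$ is the maximum size of an $F$-free graph of order $n$. For $F=K_{r+1}$ it is attained by the balanced complete $r$-partite graph $T(n,r)$ \cite{T}. Alon and Shikhelman \cite{AS} proposed the general problem of counting another graph $H$ in place of the edges. We write $\cN(H,G)$ for the number of subgraphs of $G$ isomorphic to $H$, and $\ex(n,H,F)$ for its maximum over $F$-free graphs $G$ of order $n$. A graph attaining the maximum is \textit{extremal}.

Throughout, $\chi(F)=r+1\ge 3$, $f=|V(F)|$ and $h=|V(H)|$. The join of two graphs is denoted by $G+G'$, and $K_r(a)$ is the complete $r$-partite graph with parts of order $a$. Let $s=\sigma(F)$ be the least order of a class in a proper $(r+1)$-coloring of $F$. The main theorem of Gerbner \cite{source}, which extends the case $s=1$ from \cite{good}, asserts that
\begin{equation}\label{old}
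\ex(n,K_r(a),F)=\cN(K_r(a),K_{s-1}+T(n-s+1,r))
\end{equation}
if $a$ and then $n$ are large enough. No bound on $a$ is given there.

This statement needs a correction, since the graph on the right may contain $F$. Let $F^*$ consist of two disjoint bowties and an edge between their centers (a bowtie is a pair of triangles with one common vertex). An independent set contains at most one center, so $\sigma(F^*)=3$. However, deleting both centers leaves a matching, hence $F^*\subseteq K_2+T(n-2,2)$.

Call a graph $J$ on $s-1$ vertices \textit{admissible} if it contains no $F[X]$ with $\chi(F-X)\le r$. Equivalently, $J+T$ is $F$-free for every complete $r$-partite graph $T$. The edgeless graph $\overline{K_{s-1}}$ is always admissible. Let
\[\Phi(n,H,F)=\max \cN(H,J+T),\]
where $J$ is admissible and $T$ is complete $r$-partite of order $n-s+1$.

We need one more parameter. Consider the proper $(r+1)$-colorings of $F$ with a class $S$ of order $s$. Let $t=\tau(F)$ be the least number of neighbors that a vertex of $S$ has in one of the other classes, over all such colorings. The minimality of $s$ gives $t\ge 1$.

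\begin{thm}\label{main}
Let $H$ be a complete $r$-partite graph whose smallest part has order $a\ge 2$. If
\begin{equation}\label{bound}
a\ge \max\{s+t-1,\ 2t-2+s/2\},
\end{equation}
then $\ex(n,H,F)=\Phi(n,H,F)$ for large $n$. If moreover $H=K_r(a)$, then $J+T(n-s+1,r)$ is extremal for some $J$ that has the most edges among the admissible graphs.

The bound is best possible: for all $r\ge2$ and $s,t\ge 1$ there is a graph $F$ with these parameters such that $\ex(n,K_r(a),F)>\Phi(n,K_r(a),F)$ whenever $a$ violates \eqref{bound} and $n$ is large.
\end{thm}

Since $f\ge s+2t$, condition \eqref{bound} holds if $a\ge f-2$. For $F^*$ we have $t=1$, and $\overline{K_2}+T(n-2,2)$ is extremal for every $a\ge 3$. Thus the equality \eqref{old} is indeed false for $F^*$.

We derive Theorem \ref{main} from a description of all the extremal graphs, which holds for smaller $a$ and for other graphs $H$ as well. The \textit{decomposition family} $\cD(F)$ consists of the graphs induced by two classes of a proper $(r+1)$-coloring of $F$. Put $\biex(n,F)=\ex(n,\cD(F))$ and
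\[\beta(F)=\inf\{\gamma\ge 1:\ \biex(n,F)=O(n^\gamma)\}.\]
The K\H ov\'ari--S\'os--Tur\'an theorem \cite{KST} gives $\beta(F)\le 2-1/s$. A graph $H$ with $\chi(H)\le r$ is \textit{weakly $F$-Tur\'an-stable} if every $F$-free graph of order $n$ with $\ex(n,H,F)-o(n^h)$ copies of $H$ differs from a complete $r$-partite graph in $o(n^2)$ pairs. We say that $H$ is \textit{$a$-rigid} if $\chi(H)=r$ and in every improper $r$-coloring of $H$, the monochromatic edges contain a forest with $a$ edges. A complete $r$-partite graph with parts of order at least $a\ge 2$ has both properties, by Theorem \ref{stab} and Lemma \ref{pieces}.

\begin{thm}\label{struct}
Let $a\ge 2$, and let $H$ be $a$-rigid and weakly $F$-Tur\'an-stable. Assume that $\beta(F)<2-1/a$, which holds in particular if $a>s$. For large $n$, every extremal graph has the form $J+G_1+\dots+G_r$, where $J$ is admissible and each $G_i$ has order $\Omega(n)$ and maximum degree at most $t-1$.
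\end{thm}

For complete $r$-partite $H$ with smallest part of order $a$, this gives $\ex(n,H,F)=\Phi(n,H,F)+O(n^{h-a})$, see \eqref{few}. The next theorem needs no assumption on $\beta(F)$. It shows that the exponent $2-1/a$ is the right one for each individual $F$.

\begin{thm}\label{second}
Let $s\ge 2$, and let $H$ be a complete $r$-partite graph whose smallest part has order $a\ge 2$. Then
\[\ex(n,H,F)=\max_T\cN(H,T)+\Theta\big(n^{h-a-1}\,\ex(n,K_{1,a},\cD(F))\big),\]
where $T$ ranges over the complete $r$-partite graphs of order $n$. In particular, if $\beta(F)>2-1/a$, then the conclusion of Theorem \ref{struct} fails for infinitely many $n$.
\end{thm}

We can now say when the construction in \eqref{old} is extremal.

\begin{thm}\label{char}
Let $H=K_r(a)$ with $a\ge 3$ and $\beta(F)\ne 2-1/a$. Then $K_{s-1}+T(n-s+1,r)$ is extremal for all large $n$ if and only if the following three conditions hold.
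\begin{itemize}
\item[(i)] $K_{s-1}$ is admissible.
\item[(ii)] $\beta(F)<2-1/a$.
\item[(iii)] Adding edges to $K_{s-1}+K_r(h+f)$ cannot create a new copy of $H$ without creating a copy of $F$.
\end{itemize}
\end{thm}

Conditions (i) and (iii) are finite checks. In Section \ref{remarks} we show that neither of the two assumptions on $a$ can be omitted. For complete multipartite $F$ we have an explicit answer for every $a$.

\begin{thm}\label{multi}
Let $F$ be a complete $(r+1)$-partite graph whose two smallest parts have orders $s\le t$, and let $a\ge 1$. Then \eqref{old} holds for all large $n$ if and only if
\[a\ge\max\{s+t-1,\ 2t-3s/2\}.\]
\end{thm}

Let us compare these theorems with the closest earlier work besides \cite{source}. Ma and Qiu \cite{MQ} proved that $\ex(n,K_r,F)=\cN(K_r,T(n,r))+\Theta(n^{r-2}\biex(n,F))$, which is the case $a=1$ of Theorem \ref{second}. Gerbner \cite{nondeg} obtained the error term $O(n^{h-2}\biex(n,F))$ and the approximate structure of the extremal graphs for all weakly $F$-Tur\'an-stable $H$. He also proved exact results for several special $F$, such as $K_{1,t,\dots,t}$ and disjoint unions of graphs with a color-critical edge.

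The exponent $2-1/a$ is known from the problem of maximizing $\sum_v d(v)^a$ when a bipartite graph is forbidden. There the phase transition was found by F\"uredi and K\"undgen \cite{FK}, and the asymptotics above it by Gao, Liu, Ma and Pikhurko \cite{GLMP}. Hu, Lan and Liu \cite{HLL} recently showed that in this range the extremal graphs contain a spanning complete bipartite graph. Theorem \ref{struct} is a non-degenerate counterpart of their result, and $\tau(F)$ corresponds to their parameter $\ell(F)$.

\section{Proofs}

We rely on the following three results.

\begin{thm}[Gerbner and Hama Karim {\cite[Theorem 1.1 and Proposition 1.4]{GHK}}]\label{stab}
Every complete $r$-partite graph is weakly $F$-Tur\'an-stable if $\chi(F)=r+1$.
\end{thm}

\begin{thm}[Sidorenko \cite{Sid}]\label{sid}
A tree with $k$ edges has at most $\sum_{v\in V(L)}d_L(v)^k$ homomorphisms to a graph $L$.
\end{thm}

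\begin{thm}[Alon, R\'onyai and Szab\'o \cite{ARS}]\label{ars}
For every integer $k\ge 1$ and every $C$ there is a $q$ such that $\ex(n,K_{k,q})\ge Cn^{2-1/k}$ for large $n$.
\end{thm}

For a graph $L$ on a subset of an $n$-element set $V$, let $\theta(L)=n^{-a-1}\sum_v d_L(v)^a$. By Theorem \ref{sid} and the power mean inequality, a tree with $k\le a$ edges has at most $n^{k+1}\theta(L)^{k/a}$ homomorphisms to $L$. Consequently, if $R_1,\dots,R_c$ are vertex-disjoint trees in $H$ with $k_1,\dots,k_c\le a$ edges, then the number of maps $V(H)\to V$ that send each $R_j$ homomorphically into a given graph $L_j$ is at most
\begin{equation}\label{forest}
n^h\prod_{j=1}^c\theta(L_j)^{k_j/a}.
\end{equation}

The next lemma is a version of the degree estimates in \cite{FK,GLMP} that keeps track of the maximum degree.

\begin{lemma}\label{degrees}
Let $1\le p<a$. Let $L$ have $m$ vertices and maximum degree at most $\Delta$, and assume that for every $k$, any $k$ vertices span at most $Ck^{2-1/p}$ edges. Then $\sum_v d_L(v)^a\le C'm^p\Delta^{a-p}$, where $C'$ depends only on $C$, $p$ and $a$.
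\end{lemma}

\begin{proof}
Let $y>0$, let $U$ be the set of vertices of degree at least $y$, and assume that $k=|U|\ge1$. For a uniformly random $k$-set $U'$, the expected number of edges inside $U\cup U'$ is at least $k^2y/(2m)$. Hence $k^2y/(2m)\le 4Ck^{2-1/p}$, that is, $k\le (8Cm/y)^p$. Therefore
\[\sum_v d_L(v)^a\le\int_0^\Delta ay^{a-1}(8Cm/y)^p\,dy=\frac{a}{a-p}(8Cm)^p\Delta^{a-p}.\qedhere\]
\end{proof}

Let $K$ be a complete multipartite graph with a partition $V(K)=X\cup U_1\cup\dots\cup U_r$, where empty sets are allowed. We call $U_i$ a \textit{piece} if it spans an edge. Every piece induces a connected complete multipartite graph. When $K$ is a subgraph of $J+G_1+\dots+G_r$, we always take $X=V(K)\cap V(J)$ and $U_i=V(K)\cap V(G_i)$.

\begin{lemma}\label{pieces}
Suppose that $K$ has $\ell$ parts and there are $k$ pieces, with union $U$. Then at least $\ell-r+k$ parts of $K$ lie in $X\cup U$. If $\ell=r$, $k\ge 1$ and each part has order at least $a\ge 2$, then
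\begin{itemize}
\item[(a)] $a\le |X|+\Delta(K[U])$ if $k=1$;
\item[(b)] $a\le |X|/2+|U|/k$ if $k\ge 2$;
\item[(c)] $a\le |X|+|U|-k$.
\end{itemize}
In particular, a complete $r$-partite graph with parts of order at least $a\ge2$ is $a$-rigid.
\end{lemma}

\begin{proof}
Each of the $r-k$ sets $U_i$ that is not a piece meets at most one part, which proves the first statement. If $k=1$, take a part inside $X\cup U$. Some vertex of $U$ is outside this part and so is adjacent to all of it. This gives (a), and then (c). If $k\ge2$, then $|X|+|U|\ge ka\ge a+k$, which gives (b) and (c). For rigidity, let $X=\emptyset$ and let the $U_i$ be the classes of an improper coloring. Spanning trees of the pieces have $|U|-k\ge a$ edges in total.
\end{proof}

\begin{lemma}\label{balance}
Let $H=K_r(a)$ and let $J$ be a fixed graph. For large $N$, the only complete $r$-partite graph $T$ of order $N$ that maximizes $\cN(H,J+T)$ is $T(N,r)$.
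\end{lemma}

\begin{proof}
If $T$ has parts of order $n_1,\dots,n_r$, then $\cN(H,J+T)=(n_1\cdots n_r)^a/(a!)^r+Q(n_1,\dots,n_r)$, where $Q$ is a symmetric polynomial of degree at most $h-1$. Thus a maximizer has $n_i=N/r+o(N)$ for all $i$. Suppose that $d=n_1-n_2-1\ge 1$, and move a vertex from the first part to the second. Then $n_1n_2$ grows by $d$, so the first term grows by $\Omega(dN^{h-2})$. The change in $Q$ is a polynomial of degree at most $h-2$, which vanishes when $d=0$ by symmetry. It is therefore divisible by $n_1-n_2-1$, and is $O(dN^{h-3})$. This contradicts maximality.
\end{proof}

The dependence on $J$ is simpler. If $H$ is complete $r$-partite, $|V(J)|=s-1$ and the parts of $T$ have order $\Theta(n)$, then
\begin{equation}\label{edgesJ}
\cN(H,J+T)=\cN(H,\overline{K_{s-1}}+T)+c_T|E(J)|+O(n^{h-3}),
\end{equation}
where $c_T=\Theta(n^{h-2})$ does not depend on $J$. Here $c_T$ counts the copies that contain a given edge of $J$ and no third vertex of $J$.

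The lower bounds come from the following two propositions.

\begin{prop}\label{stars}
Let $H$ be complete $r$-partite with a part of order $a$, and let $T$ be complete $r$-partite with parts of order $\Theta(n)$. Placing a bipartite $\cD(F)$-free graph $L$ into a part of $T$ creates no copy of $F$, and creates $\Omega(n^{h-a-1}\cN(K_{1,a},L))$ new copies of $H$.
\end{prop}

\begin{proof}
A copy of $F$ would inherit a proper $(r+1)$-coloring with two classes inside $L$, which is impossible. Given a star $K_{1,a}$ in $L$, use its leaves as one part of $H$. Form a second part from its center and vertices of a second part of $T$, and take the other parts of $H$ from the remaining $r-2$ parts of $T$. Different stars give different copies.
\end{proof}

Let $n$ be large and $d\ge 1$. Starting from $K_{s-1}+T(n-s+1,r)$, we obtain $Z_1(s,d)$ by placing a $K_{1,d}$ into one part of the Tur\'an graph, and $Z_2(s,d)$ by placing a $K_{d,d}$ into each of two parts.

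\begin{prop}\label{constr}
(a) There is a copy of $K_r(a)$ using an added edge in $Z_1(s,d)$ if $a<s+d$, and in $Z_2(s,d)$ if $a<\max\{s+d,\,2d+s/2\}$.

(b) Let $F$ be complete $(r+1)$-partite, with two smallest parts of orders $s\le t$. Then $Z_1(s,t-1)$ is $F$-free if $t\ge 2$, and $Z_2(s,t-s)$ is $F$-free if $t>s$.
\end{prop}

\begin{proof}
For (a) it is enough to consider the largest $a$ in each range. If $a=s+d-1$, let the clique and the leaves of an added $K_{1,d}$ form one part, and continue as in the previous proof. If $a=2d+\lfloor (s-1)/2\rfloor$, form two parts, each from one side of both copies of $K_{d,d}$ and $\lfloor (s-1)/2\rfloor$ vertices of the clique. The other $r-2$ parts come from the untouched parts of the Tur\'an graph.

For (b), apply Lemma \ref{pieces} to a copy of $F$. There are $k+1$ parts of $F$ in $X\cup U$, and $k\ge1$ as $|X|<s$. Each piece is connected, so it lies in one of the added graphs. In $Z_1(s,t-1)$ this gives $s+t\le |X|+|U|\le s-1+t$, a contradiction. In $Z_2(s,t-s)$, the set $U$ is covered by $2k$ sides of added graphs, and each side meets at most one part of $F$. Each of the $k+1$ parts meets a side. At least $k$ of them have order at least $t>|X|+t-s$, and so meet two sides. This requires $2k+1$ sides, a contradiction.
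\end{proof}

We turn to the main argument. The replacement in Claim \ref{mindeg} is the variant of Zykov symmetrization used in \cite{stable}, and Claim \ref{boxes} is a sharp form of a double counting from \cite{MQ,nondeg}. The modification of $G$ in the last step has precedents in \cite{nondeg,HLL}.

\begin{proof}[Proof of Theorems \ref{struct} and \ref{second}]
Let $H$ be $a$-rigid and weakly $F$-Tur\'an-stable, with $a\ge2$. For now we assume nothing about $\beta(F)$. We count \textit{embeddings}, that is, injective homomorphisms, and write $I(G)=|\mathrm{Aut}(H)|\cN(H,G)$ for their number.

Consider any sequence of extremal graphs $G$ with $n\to\infty$. For Theorem \ref{struct} and the upper bound in Theorem \ref{second}, it suffices to prove the assertion along a subsequence, and we pass to subsequences freely. By stability, $G$ differs in $o(n^2)$ pairs from a complete $r$-partite graph with parts $V_1,\dots,V_r$. We may assume that $|V_i|/n\to\alpha_i$. Then $I(G)=(P(\alpha)+o(1))n^h$, where
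\[P(\alpha)=\sum_{\phi}\prod_{u\in V(H)}\alpha_{\phi(u)}\]
and $\phi$ runs over the proper $r$-colorings of $H$. All $r$-partite graphs are $F$-free, so $\alpha$ maximizes $P$ on the simplex. As $\chi(H)=r$, each monomial of $P$ contains every variable. Hence all $\alpha_i$ are positive, and the partial derivatives $\partial_iP(\alpha)$ have a common value $\lambda$.

For a vertex $v$, define $x(v)\in[0,1]^r$ by $x_i(v)=|N(v)\cap V_i|/|V_i|$. The number of embeddings whose image contains $v$ is $(g(x(v))+o(1))n^{h-1}$, where
\[g(x)=\sum_{u\in V(H)}\ \sum_{\phi}\ \prod_{u'\ne u}\alpha_{\phi(u')}\prod_{u'\in N_H(u)}x_{\phi(u')}\]
and now $\phi$ runs over the proper $r$-colorings of $H-u$. The error term is uniform in $v$, and the formula stays valid if we change the neighborhood of $v$. Let $\one$ be the all-one vector, let $\be_i$ be the $i$th unit vector, and put $\mu=g(\one)-\lambda$.

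\begin{clm}\label{poly}
We have $g(\one-\be_i)=\lambda$ and $\mu>0$. For $x\in[0,1]^r$ the following hold.
\begin{itemize}
\item[(a)] If $x_i=0$ and $g(x)\ge\lambda$, then $x=\one-\be_i$.
\item[(b)] $g(x)\le\lambda+\mu x_1\cdots x_r$, with strict inequality if $0<x_1\cdots x_r<1$.
\end{itemize}
\end{clm}

\begin{proof}[Proof of Claim]
The terms that do not vanish at $\one-\be_i$ are those in which $\phi$ extends to a proper coloring of $H$ with $\phi(u)=i$. Thus $g(\one-\be_i)=\partial_iP(\alpha)=\lambda$.

Let $i\ne j$. In a proper $r$-coloring of $H$, some vertex $u$ of color $i$ has a neighbor of color $j$. Recoloring $u$ with $j$ and using rigidity, we see that it has at least $a\ge 2$ such neighbors. So $g$ has a monomial that is divisible by $x_j^2$ and not by $x_i$. Since $g$ has nonnegative coefficients, this gives $\mu>0$ and (a).

Let $\xi\in\{0,1\}^r$ be a random vector with independent coordinates and mean $x$. Taking the expectation of $g(\xi)$ amounts to replacing every positive exponent in $g(x)$ by 1. Hence $g(x)\le\mathbb{E}\,g(\xi)$, and the inequality is strict if all coordinates of $x$ are positive and one is less than 1. By monotonicity, $g(\xi)\le\lambda$ unless $\xi=\one$. This proves (b).
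\end{proof}

\begin{clm}\label{mindeg}
We have $g(x(v))\ge\lambda-o(1)$, uniformly in $v$.
\end{clm}

\begin{proof}[Proof of Claim]
All but $o(n)$ vertices $u\in V_i$ satisfy $x(u)=\one-\be_i+o(1)$. Choose a set $Y$ of $f$ such vertices in $V_1\setminus\{v\}$, and replace $N(v)$ by the set of common neighbors of $Y$ other than $v$. The new graph is $F$-free, since in a copy of $F$ we could exchange $v$ for an unused vertex of $Y$. Now $v$ is in $(\lambda+o(1))n^{h-1}$ embeddings, and the claim follows from the extremality of $G$.
\end{proof}

List the vertices as $v_1,v_2,\dots$ in non-increasing order of $\min_i x_i(v)$. By a diagonal argument, we may assume that $x(v_j)$ tends to a limit $y_j\in[0,1]^r$ for every fixed $j$. Let $\pi_j$ be the product of the coordinates of $y_j$.

\begin{clm}\label{boxes}
$\sum_{j\ge1}\pi_j\le s-1$.
\end{clm}

\begin{proof}[Proof of Claim]
Fix $b$, and for $j\le b$ let $Q_j=\prod_i(N(v_j)\cap V_i)\subseteq V_1\times\dots\times V_r$. Any $s$ of these sets have $o(n^r)$ common points. Otherwise, along a subsequence, some $s$ vertices have $\Omega(n)$ common neighbors in every $V_i$. Only $o(n^2)$ edges are missing between the parts, so $f$ random vertices from each of these $r$ common neighborhoods span a $K_r(f)$ with probability $1-o(1)$. Together with the $s$ vertices, this gives a copy of $F$. Hence $\sum_{j\le b}|Q_j|\le (s-1)\prod_i|V_i|+o(n^r)$, and $\sum_{j\le b}\pi_j\le s-1$.
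\end{proof}

For a fixed $b$, let $B=\{v_1,\dots,v_b\}$. Partition the other vertices into $A_1,\dots,A_r$ by putting $v$ into a set $A_i$ for which $x_i(v)$ is smallest. Then $A_i$ and $V_i$ differ in $o(n)$ vertices. Let $T$ be the complete $r$-partite graph with parts $A_i$, and let $L$ be the union of the graphs $G[A_i]$. We say that $b$ is \textit{$\delta$-good} if for large $n$, every vertex of each $A_i$ has at most $\delta n$ neighbors in $A_i$ and at most $\delta n$ non-neighbors in each $A_j$ with $j\ne i$.

By Claim \ref{poly}(a) and compactness, for every $\delta>0$ there is an $\varepsilon\in(0,\delta/2)$ such that $x_i\le\varepsilon$ and $g(x)\ge\lambda-\varepsilon$ imply $x_j\ge 1-\delta/2$ for all $j\ne i$. Each $v\in A_i$ satisfies $x_i(v)\le\pi_{b+1}^{1/r}+o(1)$. By Claim \ref{mindeg}, $b$ is therefore $\delta$-good whenever $\pi_{b+1}<\varepsilon^r$. By Claim \ref{boxes}, this is the case for all large $b$.

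From now on let $\delta\le\min_i\alpha_i/(2f)$, and let $b$ be $\delta$-good. Any $f$ vertices of the other parts have more than $f$ common neighbors in $A_j$. So a member of $\cD(F)$ in $G[A_i]$ would extend greedily to a copy of $F$, and each $G[A_i]$ is $\cD(F)$-free. An embedding into $G-B$ that uses an edge of $L$ defines an improper $r$-coloring of $H$, so it maps a forest with $a$ edges into $L$. By \eqref{forest}, for a constant $C_H$ depending only on $H$,
\begin{equation}\label{upper}
I(G)\le I(T)+C_H\theta(L)n^h+\Big(\sum_{j\le b}g(y_j)+o(1)\Big)n^{h-1}.
\end{equation}

\smallskip

We can now complete the proof of Theorem \ref{second}. Write $E=\ex(n,K_{1,a},\cD(F))$. As $s\ge 2$, the star $K_{1,n-1}$ is $\cD(F)$-free, so $E=\Omega(n^a)$. Each $G[A_i]$ has at least $f$ vertices, so it stays $\cD(F)$-free when isolated vertices are added. Thus $\sum_v d_L(v)^a=O(n+E)=O(E)$, and \eqref{upper}, with one fixed choice of $\delta$ and $b$, gives the upper bound.

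For the lower bound, take a complete $r$-partite graph of order $n$ with the most copies of $H$. Every copy meets every part, so the parts have order $\Omega(n)$. Let one of them have order $m$. In a $\cD(F)$-free graph of order $n$ with $E$ stars $K_{1,a}$, choose a random $m$-set and keep only the edges across a random bipartition of it. The expected number of surviving stars is $\Omega(E)$, and we apply Proposition \ref{stars}.

If $\beta(F)>2-1/a$, then $\biex(n,F)/n^{2-1/a}$ is unbounded, and by convexity so is $E/n^a$. On the other hand, a graph as in Theorem \ref{struct} becomes $r$-partite after the deletion of $O(n)$ edges, which lie in only $O(n^{h-1})$ copies of $H$. This proves Theorem \ref{second}.

\smallskip

For the rest of the proof assume that $\beta(F)<2-1/a$, and choose $p\in[1,a)$ with $\biex(n,F)=O(n^{2-1/p})$. Then Lemma \ref{degrees} applies to $L$ and its subgraphs, with constants independent of $\delta$ and $b$. This is our only use of the assumption on $\beta(F)$.

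\begin{clm}
We have $y_1=\dots=y_{s-1}=\one$ and $\pi_s=0$.
\end{clm}

\begin{proof}[Proof of Claim]
Let $b\ge s$ be $\delta$-good. Add $b-s+1$ new vertices to a part of $T$, and join the result to $\overline{K_{s-1}}$. We get an $F$-free graph of order $n$ with $I(T)+(b\lambda+(s-1)\mu+o(1))n^{h-1}$ embeddings. Lemma \ref{degrees} gives $\theta(L)\le C'\delta^{a-p}/n$. Comparing with \eqref{upper}, we obtain
\[(s-1)\mu\le C_HC'\delta^{a-p}+\sum_{j\le b}(g(y_j)-\lambda).\]
The summands are nonnegative by Claim \ref{mindeg}. Let $b\to\infty$ and then $\delta\to0$. With Claims \ref{poly}(b) and \ref{boxes} we get
\[(s-1)\mu\le\sum_{j\ge1}(g(y_j)-\lambda)\le\mu\sum_{j\ge1}\pi_j\le(s-1)\mu.\]
Equality holds throughout, so each $\pi_j$ is 0 or 1, and exactly $s-1$ of them are 1. By the ordering of the vertices, these are the first $s-1$.
\end{proof}

We now take $b=s-1$, which is $\delta$-good for every $\delta>0$. Thus $\Delta=\Delta(L)$ is $o(n)$, and every vertex outside $A_j$, including those of $B$, has $o(n)$ non-neighbors in $A_j$. Call a pair \textit{missing} if it is a non-edge of $G$ between two different sets among $B,A_1,\dots,A_r$. Let $M$ be the number of missing pairs, let $W$ be the set of vertices outside $B$ that are in a missing pair, and put $w=|W|\le 2M$.

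\begin{clm}\label{inner}
Every $v\in A_i$ has at most $t-1$ neighbors in $A_i\setminus W$.
\end{clm}

\begin{proof}[Proof of Claim]
Suppose that $v$ has $t$ such neighbors. They are adjacent to all of $B$. Take a proper coloring of $F$ with classes $S,C_1,\dots,C_r$, where $|S|=s$ and some $u\in S$ has exactly $t$ neighbors in $C_i$. Map $u$ to $v$, the rest of $S$ to $B$, and $N_F(u)\cap C_i$ to the $t$ neighbors of $v$. For each $j$, place the remaining vertices of $C_j$ into $A_j$ one at a time. Each of them has to be adjacent only to at most $f$ vertices outside $A_j$, so there is always a choice. We obtain a copy of $F$, a contradiction.
\end{proof}

It remains to show that $M=0$. Indeed, then $G=G[B]+G[A_1]+\dots+G[A_r]$, the degree bound follows from Claim \ref{inner}, and $G[B]$ is admissible because $|A_i|\ge f$ for all $i$.

Suppose that $M\ge1$, so $w\ge1$. Let $G'$ be obtained from $G$ by deleting the edges of $L$ that meet $W$ and adding all the missing pairs. Then $G'$ is $F$-free. To see this, take a copy of $F$ in $G'$ and keep its vertices outside $W$, on which $G$ and $G'$ agree. A vertex of $W\cap A_i$ has no neighbor in $A_i$ in $G'$. One at a time, replace each such vertex of the copy by an unused vertex of $A_i$ that is adjacent in $G$ to all the vertices kept or chosen so far outside $A_i$. This gives a copy of $F$ in $G$, which is impossible.

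In a proper $r$-coloring of $H$, any two classes are joined by an edge, and in $G'$ a vertex of $B$ can play the role of a vertex of any $A_i$. So each missing pair is the image of an edge in $\Omega(n^{h-2})$ embeddings into $G'$. An embedding is counted at most $|E(H)|$ times, hence we gain $\Omega(Mn^{h-2})=\Omega(wn^{h-2})$ embeddings.

We show that only $o(wn^{h-2})$ embeddings are lost. At most $w\Delta$ edges were deleted, so the number of lost embeddings that meet $B$ is $O(w\Delta n^{h-3})=o(wn^{h-2})$. To count the others, let $W_k$ be the set of vertices at distance at most $k$ from $W$ in $L$. Claim \ref{inner} gives $|W_{k+1}|\le t|W_k|$, so $L^*=L[W_a]$ has at most $t^aw$ vertices. By Lemma \ref{degrees} and $w^p\le wn^{p-1}$,
\[\theta(L^*)=O(w^p\Delta^{a-p}n^{-a-1})=o(w/n^2).\]
The vertices of $W_1$ have the same degree in $L^*$ as in $L$, and all other vertices have degree less than $t$ in $L$. Since $a\ge2$ and $w\ge1$, it follows that
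\[\theta(L)\le\theta(L^*)+O(n^{-a})=O(w/n^2).\]
A lost embedding that avoids $B$ maps some edge $e$ of $H$ to a deleted edge. By rigidity, the edges mapped into $L$ contain a forest with $a$ edges. All maximal forests of a graph have the same size, so we may choose this forest to contain $e$. The component of $e$ has $k\ge 1$ edges and is mapped into $L^*$. There are $O(1)$ choices for $e$ and the forest, and by \eqref{forest} each accounts for at most
\[n^h\,\theta(L^*)^{k/a}\,\theta(L)^{1-k/a}=o(wn^{h-2})\]
embeddings. Therefore $I(G')>I(G)$, a contradiction.
\end{proof}

Suppose that $G=J+G_1+\dots+G_r$ is as in Theorem \ref{struct}, and that $H$ is complete $r$-partite with parts of order at least $a\ge 2$. Let $T$ be the complete $r$-partite graph with parts $V(G_i)$. A piece of $H$ is connected, so it can be embedded into $G_i$ in $O(n)$ ways. Thus Lemma \ref{pieces}(c) gives
\begin{equation}\label{few}
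\cN(H,G)=\cN(H,J+T)+O(n^{h-a}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
We first check that $\beta(F)<2-1/a$. This is clear if $a>s$. Otherwise \eqref{bound} forces $a=s\ge 2$ and $t=1$. Then some member of $\cD(F)$ is contained in $K_{s-1,f}$ with a pendant edge attached to the part of order $f$. Take a graph with $Cn^{2-1/(s-1)}$ edges, where $C$ is large, and repeatedly delete vertices of degree less than $2f$. At most $2fn$ edges are lost, so what remains contains a $K_{s-1,f}$ by \cite{KST}, and the minimum degree provides the pendant edge. Hence $\beta(F)\le 2-1/(s-1)<2-1/a$.

By Theorem \ref{struct}, an extremal graph has the form $J+G_1+\dots+G_r$ with $J$ admissible and $\Delta(G_i)\le t-1$. Suppose that a copy of $H$ has $k\ge1$ pieces. If $k=1$, then Lemma \ref{pieces}(a) gives $a\le s+t-2$. Every vertex of a piece is adjacent to an end of any given edge of that piece, so a piece has at most $2t-2$ vertices. If $k\ge2$, then Lemma \ref{pieces}(b) gives $a\le 2t-2+(s-1)/2$. Both cases contradict \eqref{bound}. So no copy of $H$ uses an edge of any $G_i$, and $\ex(n,H,F)=\Phi(n,H,F)$. The statement on $K_r(a)$ follows from Lemma \ref{balance} and \eqref{edgesJ}.

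We turn to sharpness, with $H=K_r(a)$. If $t\ge2$, let $F$ consist of $s$ disjoint copies of the complete $(r+1)$-partite graph $K_{1,t,\dots,t}$. Then $\sigma(F)=s$ and $\tau(F)=t$. By the case $s=1$ of Proposition \ref{constr}(b), every $K_{1,t,\dots,t}$ in $Z_2(s,t-1)$ meets the clique $K_{s-1}$, so $Z_2(s,t-1)$ is $F$-free. If $a$ violates \eqref{bound}, then by Proposition \ref{constr}(a) and Lemma \ref{balance}, this graph has more than $\Phi(n,H,F)$ copies of $H$.

If $t=1$, then \eqref{bound} fails exactly when $a\le s-1$, so we may assume that $s\ge2$. Let $F$ be the disjoint union of $K_{r+1}$ and the complete $(r+1)$-partite graph $K_{s-1,q,\dots,q}$, where $q\ge s$. Then $\sigma(F)=s$, $\tau(F)=1$, and every member of $\cD(F)$ contains $K_{s-1,q}$. Given $C$, by Theorem \ref{ars} we can choose $q$ so that a bipartite $K_{s-1,q}$-free graph with at least $Cn^{2-1/(s-1)}\ge Cn^{2-1/a}$ edges fits into a part of $T(n,r)$. By convexity and Proposition \ref{stars}, it creates $\Omega(C^an^{h-1})$ new copies of $H$. On the other hand, $\Phi(n,H,F)\le\cN(H,T(n,r))+O(n^{h-1})$. The implied constants do not depend on $C$ or $q$, so a large $C$ completes the proof.
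\end{proof}

\begin{proof}[Proof of Theorem \ref{char}]
Condition (i) is needed for the construction to be $F$-free. If (ii) fails, then $\beta(F)>2-1/a$, so $s\ge2$ and Theorem \ref{second} applies. If (iii) fails, take an $F$-free graph that shows this, and keep only those added edges that lie in one new copy of $H$. Each part has at least $f$ vertices incident to no added edge, so the graph stays $F$-free when we enlarge the parts. Hence the construction is not extremal for large $n$.

Now assume (i)--(iii), and let $G=J+G_1+\dots+G_r$ be an extremal graph as in Theorem \ref{struct}. Since $a\ge3$, \eqref{few} and \eqref{edgesJ} show that $K_{s-1}+T$ has more copies of $H$ than $G$ unless $J=K_{s-1}$. By (i), we must have $J=K_{s-1}$. If a copy of $H$ used an edge of some $G_i$, then keeping $h+f$ vertices in each part, including those of this copy, would contradict (iii). So $\cN(H,G)=\cN(H,K_{s-1}+T)$, and Lemma \ref{balance} finishes the proof.
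\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
If $t=1$, then $s=1$ and the condition holds for all $a$. Here Theorem \ref{main} covers $a\ge2$, and the theorem of Ma and Qiu quoted in the introduction covers $a=1$, as $\biex(n,F)=0$. Let $t\ge2$. If $a<s+t-1$, then $Z_1(s,t-1)$ shows that \eqref{old} fails, by Proposition \ref{constr}. If $s+t-1\le a<2t-3s/2$, then $t>s$ and $Z_2(s,t-s)$ shows the same.

Suppose that $a\ge\max\{s+t-1,\,2t-3s/2\}$. Then $a\ge3$ and $a>s$, so (ii) of Theorem \ref{char} holds. Condition (i) holds since all parts of $F$ have order at least $s$. To verify (iii), add edges to $K_{s-1}+K_r(h+f)$ without creating $F$, and suppose that a copy of $H$ has $k\ge1$ pieces.

Let $R$ be the complete multipartite graph on a piece. Then $K_{s-1}+R$ is $K_{s,t}$-free, as a $K_{s,t}$ would extend to $F$ through the other $r-1$ parts. Hence $R$ contains no $K_{j,t+1-j}$ with $1\le j\le s$, because we could add $s-j$ vertices of the clique to its first side and $j-1$ to its second side. In particular, $\Delta(R)\le t-1$. Let $R$ have $m$ vertices, $z$ of them in its smallest part. If $z\le s$, then the case $j=z$ gives $m\le t$. If $z>s$, then the case $j=s$ gives $z\le m-z\le t-s$, so $m\le 2t-2s$.

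By Lemma \ref{pieces}, at least one of the inequalities
\[a\le s+t-2,\qquad a\le 2t-2s+\frac{s-1}{2},\qquad a\le t+\frac{s-1}{2}\]
holds. The first two contradict our assumption. The third gives $a<s+t-1$ if $s\ge2$, and $a\le t\le 2t-2<2t-3s/2$ if $s=1$. Thus (iii) holds, and Theorem \ref{char} gives \eqref{old}.
\end{proof}

\section{Concluding remarks}\label{remarks}

For a given $F$, Theorem \ref{char} leaves open at most one value $a\ge3$, namely the one with $\beta(F)=2-1/a$. At this value both outcomes occur, even when (i) and (iii) hold. Let $H=K_r(3)$, let $F_0$ be the complete $(r+1)$-partite graph $K_{3,q,\dots,q}$ with $q$ large, and let $F$ be the disjoint union of $F_0$ and $k\ge1$ copies of $K_{r+1}$. Then $s=k+3$, $t=1$ and $\beta(F)=5/3$. Condition (i) holds as $F$ contains $s$ disjoint copies of $K_{r+1}$, and (iii) holds as any added edge creates $F$. For $k=1$, we saw in the proof of Theorem \ref{main} that \eqref{old} fails.

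Now keep $q$ and let $k$ be large. A $K_{3,q}$-free graph has at most $q\binom n3$ stars $K_{1,3}$, so Theorem \ref{second} gives $\ex(n,H,F_0)=\cN(H,T(n,r))+O(n^{h-1})$. The construction in \eqref{old} exceeds $\cN(H,T(n,r))$ by $\Omega(kn^{h-1})$, so every extremal graph for $F$ contains $F_0$. Then the graph $L$ in the proof of Theorem \ref{struct} has no matching of size $f$, since $k$ of its edges would extend greedily to the remaining cliques of $F$. Hence Lemma \ref{degrees} applies to $L$ and its subgraphs with $p=1$. The proofs of Theorems \ref{struct} and \ref{char} go through unchanged, and \eqref{old} holds.

\smallskip

Theorem \ref{char} is false for $a=2$. Let $r=2$, so $H=C_4$. Take a $K_{1,7,7}$ with singleton part $u$. Take two blow-ups of $C_5$, each with classes of order $1,7,1,7,7$ in cyclic order, which have singleton classes $v,z$ and $v,z'$ and share only $v$. We obtain $F$ by adding the edge $uv$ and a triangle on $z'$ and two new vertices.

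The graph $F$ has three disjoint odd cycles, and deleting the independent set $\{u,z,z'\}$ makes it bipartite. So $s=3$ and (i) holds. One large part of $K_{1,7,7}$, the four large classes adjacent to $v$ and one new vertex of the triangle form an independent set whose deletion leaves a forest. So $\beta(F)=1$ and (ii) holds. Finally, $F-\{u,v\}$ becomes bipartite after the deletion of one edge, so (iii) holds.

Let $G$ be obtained from $\overline{K_2}+T(n-2,2)$ by placing a spanning cycle into one part of the Tur\'an graph. If an independent set of at most two vertices is deleted from $F$, there remains a blow-up of an odd cycle in which, of any two adjacent classes, one has order at least 5. In an embedding into $G$ that avoids $\overline{K_2}$, two adjacent classes would each have at least half of their vertices in the same part. This gives a vertex with three neighbors in its own part, so $G$ is $F$-free. Compared with $K_2+T(n-2,2)$, the graph $G$ loses $n^2/2+O(n)$ copies of $C_4$. It gains at least $n^2-O(n)$ copies, two for each choice of an edge of the cycle, a vertex of $\overline{K_2}$ and a vertex of the other part.

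\smallskip

We do not determine the exact value of $\ex(n,H,F)$ for every $a$ below the bound \eqref{bound}. If $\beta(F)<2-1/a$, then Theorem \ref{struct} reduces this to an optimization over graphs of bounded degree. If $\beta(F)>2-1/a$, then by Theorem \ref{second} it contains the degenerate problem of finding the order of magnitude of $\ex(n,K_{1,a},\cD(F))$.

\end{document}
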